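\documentclass[fleqn]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\DE}{D(\mathcal{E})}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cp}{\mathsf{Cap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[1]{\lVert #1\rVert_{\mathcal{E}}}
\newenvironment{pf}[1][Proof]{\medskip\par\noindent\textbf{#1}\ \ }{\hfill\rule{0.1in}{0.1in}\medskip\par}

\title{Stopping time limits for arbitrary holes\\ and general Dirichlet forms}
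\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limits of Dirichlet problems in varying regions are determined for the Markov process associated with a quasi-regular Dirichlet form. The excluded sets (holes) are arbitrary, and the form need not be symmetric or local. Theorem~\ref{strong_thm} shows that whenever the solutions converge strongly, the entrance times of the holes converge stably to a stopping time with a rate measure, and that every rate measure occurs if points are polar. All stable limits of entrance times have rate measures if and only if the form has a Rellich property, which is strictly weaker than absolute continuity of the resolvent (Theorem~\ref{rellich_thm}). In that case the entrance times converge if and only if the local capacities of the holes converge, and the capacities determine the limit (Theorem~\ref{capacity_thm}). For symmetric Ornstein--Uhlenbeck processes in infinite dimensions with a spectral gap, where the Rellich property can fail, all the limits are identified. They are obtained by stopping at a rate which depends on hidden Gaussian variables, whose relaxation rates are sums of points of the essential spectrum (Theorem~\ref{gauss_thm}).

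Mathematics classification numbers 60J45, 31C25, 35B27, 60G40
\end{abstract}

\section{Introduction}
Let $X$ be a Markov process on a space $E$, and let $\tau_n$ be the entrance time of a closed set $\Lambda(n)$. For $\alpha>0$, the function
\begin{equation}\label{intro_eqn}
u_n(x)=\Ex_x\left[\int_0^{\tau_n}e^{-\alpha t}f(X_t)\,dt\right]
\end{equation}
solves the Dirichlet problem on $E-\Lambda(n)$ with source $f$ and zero boundary values. A fixed outer boundary can be counted as part of $\Lambda(n)$. When $X$ is Brownian motion and $\Lambda(n)$ consists of many small holes, the limit of $u_n$ may solve an equation in which the holes have been replaced by a killing term (\cite{MK}, \cite{Kac}, \cite{RT}, \cite{PV}, \cite{CM}). Baxter and Nielsen Hernandez \cite{BN} gave sufficient conditions for this behavior when $X$ is associated with a Dirichlet form. In their theorem $X$ has continuous paths and an absolutely continuous resolvent, and the holes are independent, have small capacities, and satisfy an energy inequality.

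For arbitrary sets $\Lambda(n)$ one would like to know which limits are possible, exactly when convergence holds, and how to find the limit from the holes. For elliptic operators these questions are answered by the compactness and density theorems of Dal Maso and Mosco \cite{DM} and the capacity criterion of Dal Maso \cite{D}, which were connected with stopping times in \cite{BDM}. The extensions to Dirichlet forms in \cite{DDNT}, \cite{BT}, \cite{MT} require strong locality, a doubling measure and a Poincar\'e inequality.

The present paper treats the three questions without geometric assumptions. We find the exact class of Dirichlet forms for which every limit is given by a rate of stopping, and prove a necessary and sufficient condition for convergence throughout that class. Outside the class limits can have memory, and we classify them for Gaussian diffusions. The theorems are stated in Section~\ref{main_section}, which ends with a comparison with earlier work. Standard facts about Dirichlet forms are listed as (F1)--(F7) in Section~\ref{properties_section}.

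\section{Main results}\label{main_section}

\subsection{Assumptions on $X$}
Let $E$ be a Lusin space with metric $d$, and let $(\E,\DE)$ be a quasi-regular Dirichlet form on $L^2(m)$ in the sense of \cite{MR}, where $m$ is $\sigma$-finite. Let $X$ be a Hunt process, with lifetime $\zeta$, which is properly associated with $\E$. Neither symmetry nor the local property is assumed.

Fix $\alpha>0$. Write $\E_\beta=\E+\beta(\cdot,\cdot)$ and $\en{v}^2=\E_\alpha(v,v)$, and let $K_\alpha$ be such that $|\E_\alpha(u,v)|\le K_\alpha\en u\en v$. The resolvent of $X$ is $G_\beta$, and objects belonging to the dual form carry a hat. Sets are taken to be Borel, members of $\DE$ are taken to be quasi-continuous, and functions vanish at the cemetery point. The entrance time of $B$ is $D_B$. A probability measure is smooth if it charges no exceptional set. Fix $f_0\in L^1(m)$ with $0<f_0\le1$, and let $\pi_0$ be the probability measure proportional to $f_0m$.

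We say that \emph{points are polar} if
\[
\Pb_y(X_t=x\text{ for some }t>0)=0
\]
for all $x,y$ outside some exceptional set. This will be assumed only where it is stated.

\subsection{Stable convergence and rate measures}
A randomized stopping time $\tau$ is a stopping time on $\Omega\times(0,1)$, the second factor carrying Lebesgue measure. Expectations include integration over this factor. We identify $\tau$ with its survival function $S^\tau_t(\omega)$, the Lebesgue measure of $\{r:\tau(\omega,r)>t\}$. A sequence $\tau_n$ converges $\Pb_\pi$-\emph{stably} to $\tau$ if $\Ex_\pi[Y_{\tau_n}]\to\Ex_\pi[Y_\tau]$ for every bounded measurable process $Y$ on $\Omega$ whose paths are continuous on $[0,\infty]$. In this topology the randomized stopping times form a compact metrizable space (\cite{BC}, and Sections~2 and~3 of \cite{BN}).

A \emph{rate measure} is any Borel measure $\eta$, not necessarily $\sigma$-finite, which charges no exceptional set. By (F2), $D_\eta=\DE\cap L^2(\eta)$ is a Hilbert space. For $f\in L^2(m)$ and $\beta>0$, the Lax--Milgram theorem gives a unique $u=R^\eta_\beta f$ in $D_\eta$ which solves the relaxed Dirichlet problem
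\begin{equation}\label{relaxed_eqn}
\E_\beta(u,v)+\int uv\,d\eta=(f,v)\quad\text{for all }v\in D_\eta .
\end{equation}
Write $\eta\preceq\eta'$ if $\eta(U)\le\eta'(U)$ for all quasi-open $U$. Call $\eta$ and $\eta'$ equivalent if also $\eta'\preceq\eta$, and let $\M$ be the set of equivalence classes.

We write $\eta_n\to\eta$ if $R^{\eta_n}_\alpha f\to R^\eta_\alpha f$ in $L^2(m)$ for every $f\in L^2(m)$. By the resolvent equation the same then holds with $\alpha$ replaced by any $\beta>0$, and by (F2) the solutions also converge weakly in $\DE$. Lemma~\ref{order_lemma} shows that the resolvent determines the class of $\eta$, so $\M$ is a metrizable space.

Each rate measure is equivalent to a countable sum of measures $\mu_k$ with finite energy (Lemma~\ref{rep_lemma}). Let $A$ be the sum of the positive continuous additive functionals with Revuz measures $\mu_k$. It may take infinite values. The stopping time with rate measure $\eta$, and its survival function, are
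\[
\tau_\eta(\omega,r)=\inf\{t:A_t(\omega)>-\log(1-r)\},\qquad S^\eta_t=e^{-A_{t+}} .
\]

Holes are a special case. Let $\infty_B(C)$ be $0$ if $B\cap C$ is exceptional and $\infty$ otherwise, and write $R^B_\beta$ for $R_\beta^{\infty_B}$. By (F7) the function in \eqref{intro_eqn} is $R^{\Lambda(n)}_\alpha f$, and Lemma~\ref{stable_lemma} shows that $\tau_{\infty_B}=D_B$.

\subsection{Limits for arbitrary holes}

\begin{theorem}\label{strong_thm}
\begin{description}
\item{(i)} Let $\eta_n\in\M$, and suppose that $R^{\eta_n}_\alpha f$ converges in $L^2(m)$ for every $f\in L^2(m)$. Then $\eta_n\to\eta$ for a unique $\eta\in\M$, and $\tau_{\eta_n}\wedge\zeta\to\tau_\eta\wedge\zeta$, $\Pb_\pi$-stably, for every smooth probability measure $\pi$.
\item{(ii)} If points are polar, then for every $\eta\in\M$ there are compact sets $\Lambda(n)$ with $\infty_{\Lambda(n)}\to\eta$.
\end{description}
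\end{theorem}

Thus when points are polar the strong limits of Dirichlet problems are exactly the relaxed Dirichlet problems. Some hypothesis is needed in (ii), as one-dimensional Brownian motion shows.

Stable limit points always exist, while strong limit points may not. Say that $\E$ has the \emph{Rellich property} if every bounded sequence in $\DE$ has a subsequence which converges $m$-a.e.

\begin{theorem}\label{rellich_thm}
The following are equivalent.
\begin{description}
\item{(i)} $\E$ has the Rellich property.
\item{(ii)} $\M$ is compact.
\item{(iii)} For every sequence of closed sets $\Lambda(n)$, every $\Pb_{\pi_0}$-stable limit point of $D_{\Lambda(n)}\wedge\zeta$ has the form $\tau_\eta\wedge\zeta$ with $\eta\in\M$.
\end{description}
These statements hold in particular if
\begin{equation}\label{ac_eqn}
\delta_xG_\alpha\ll m\quad\text{for }m\text{-a.e. }x .
\end{equation}
\end{theorem}

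Condition \eqref{ac_eqn} is the one used in \cite{BN}. An example in Section~\ref{examples_section} shows that the Rellich property is strictly weaker.

\subsection{A capacity criterion for convergence}
Let $\CC$ be the collection of sets $B$ such that some $v\in\DE$ satisfies $v\ge1$ q.e.\ on $B$. For $B\in\CC$ let $e_B(x)=\Ex_x[e^{-\alpha D_B}]$ and $\Cp(B)=\en{e_B}^2$. Each set in $\CC$ is contained q.e.\ in a quasi-closed $B\in\CC$, and such a $B$ has a co-equilibrium measure $\hat\gamma_B$. For a rate measure $\rho$ carried by $B$, define
\[
e_\rho(x)=\Ex_x[e^{-\alpha\tau_\rho}],\qquad \Cp(\rho)=\int e_\rho\,d\hat\gamma_B .
\]
This does not depend on $B$, and $\Cp(\infty_C)=\Cp(C)$ (Lemma~\ref{cap_lemma}).

Let $\T$ be the class of bounded quasi-continuous $\varphi\ge0$ with $\{\varphi>0\}\in\CC$. If $\E$ is regular, $\T$ may instead be taken to be the class of nonnegative continuous functions with compact support. For $\varphi\in\T$ define the Choquet integral
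\[
I_\varphi(\eta)=\int_0^\infty\Cp\left(\one_{\{\varphi>t\}}\eta\right)dt .
\]
For holes this involves only ordinary capacities:
\[
I_\varphi(\infty_\Lambda)=\int_0^\infty\Cp\left(\Lambda\cap\{\varphi>t\}\right)dt .
\]

\begin{theorem}\label{capacity_thm}
Suppose that $\E$ has the Rellich property. For $\eta_n\in\M$, and in particular for $\eta_n=\infty_{\Lambda(n)}$ with arbitrary Borel sets $\Lambda(n)$, the following are equivalent.
\begin{description}
\item{(i)} $\tau_{\eta_n}\wedge\zeta$ converges $\Pb_{\pi_0}$-stably.
\item{(ii)} $\eta_n$ converges in $\M$.
\item{(iii)} The limit $I(\varphi)=\lim_nI_\varphi(\eta_n)$ exists for every $\varphi\in\T$.
\end{description}
The limit $\eta$ is the only element of $\M$ with $I_\varphi(\eta)=I(\varphi)$ for all $\varphi\in\T$. If points are polar, then for $\varphi\in\T$,
\begin{equation}\label{formula_eqn}
\int\varphi\,d\eta=\sup\Big\{\sum_{i=1}^kI(\varphi_i):\ k\ge1,\ \varphi_i\in\T,\ \sum_{i=1}^k\varphi_i\le\varphi\Big\}.
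\end{equation}
\end{theorem}

The conditions in Section~4 of \cite{BN} were motivated by the expectation that the local capacity of the holes governs the rate of stopping. Equation \eqref{formula_eqn} makes this exact, with no restriction on the size, shape or spacing of the holes. For random holes no independence is needed.

\begin{corollary}\label{random_cor}
Suppose that $\E$ has the Rellich property, and let $\eta_n$ be random elements of $\M$. Then $\eta_n$ converges in distribution if and only if $(I_{\varphi_1}(\eta_n),\dots,I_{\varphi_k}(\eta_n))$ converges in distribution for every finite family in $\T$. It converges in probability to a nonrandom $\eta$ if and only if $I_\varphi(\eta_n)\to I_\varphi(\eta)$ in probability for every $\varphi\in\T$.
\end{corollary}

\begin{pf}
By Theorem~\ref{capacity_thm} the functions $I_\varphi$ are continuous and separate the points of the compact space $\M$. Hence polynomials in them are dense in $C(\M)$.
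\end{pf}

\subsection{Limits with memory}
Let $Q$ be a self-adjoint operator on a separable real Hilbert space $\HH$, with $Q\ge c$ for some $c>0$. The Ornstein--Uhlenbeck process $X^Q$ is the Markov process whose stationary version is centered Gaussian with
\[
\Ex\left[X^Q_s(h)X^Q_t(h')\right]=\langle e^{-|t-s|Q}h,h'\rangle,\qquad h,h'\in\HH .
\]
We realize it on a product of lines, using an orthonormal basis whose span is a core for $Q$. Then $m$ is the standard Gaussian measure and $\E(u,u)=\int|Q^{1/2}\nabla u|^2\,dm$. This form is symmetric, quasi-regular and local, and $\zeta=\infty$ (cf.\ IV.4 and V.1 in \cite{MR}). For a second such operator $Q'$, the process $X^{Q\oplus Q'}$ is a pair of independent processes $(X^Q,X^{Q'})$. Let
\[
\Sigma=\{\lambda_1+\dots+\lambda_k:\ k\ge1,\ \lambda_i\in\sigma_{\rm ess}(Q)\}.
\]
This set is closed, because $c>0$.

\begin{theorem}\label{gauss_thm}
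Let $X=X^Q$, with $\HH$ infinite-dimensional. A randomized stopping time $\tau$ is a $\Pb_m$-stable limit of entrance times of closed sets if and only if there are an operator $Q'$ with spectrum in $\Sigma$, and a rate measure $\eta$ for the process $X^{Q\oplus Q'}$, such that under the stationary law
\begin{equation}\label{hidden_eqn}
S^\tau_t=\Ex\left[S^\eta_t\mid X^Q\right]\quad\text{for all }t .
\end{equation}
\end{theorem}

The space on which $Q'$ acts may be finite-dimensional or zero. On Wiener space, where $Q$ is the identity, the theorem says that all memory effects come from independent scalar Ornstein--Uhlenbeck processes with rates $1,2,3,\dots$. We do not classify the stable limits for other forms without the Rellich property.

\subsection{Earlier results on relaxed Dirichlet problems}
For symmetric elliptic operators, compactness, density and the capacity criterion are proved in \cite{DM}, \cite{DMa}, \cite{D}. Nonsymmetric operators are treated in \cite{DG1}, \cite{DG2}. Conditions in terms of local capacities go back to Marchenko and Khruslov (see \cite{MK}). For strongly local forms with doubling and a Poincar\'e inequality, limits in varying regions are studied in \cite{DDNT} and \cite{MT}, and density is proved in \cite{BT} by a covering argument. Compactness for fractional Sobolev spaces is proved in \cite{Le}. The reader should also see \cite{BN} for related work of Nielsen on multiplicative functionals.

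We recover $\eta$ from a single solution by the formula of \cite{DG1}, but the usual oscillating test functions are replaced by a lattice argument which needs no product rule. The holes in Theorem~\ref{strong_thm}(ii) are chosen at random, with an intensity supplied by the Hahn--Banach theorem. The approximate solution used to study them, a sum of equilibrium potentials, is of the kind familiar from \cite{PV} and \cite{CM}.

Memory effects in homogenization were studied by Tartar \cite{Ta}. The proof of Theorem~\ref{gauss_thm} uses the decomposition of Gaussian polynomials into asymptotically normal factors, which is due in various forms to \cite{DS}, \cite{HMP} and \cite{As}. For Wiener space, \cite{As} also shows that a factor of order $k$ relaxes at rate $k$. What is added here is the description of the rates for general $Q$, and the classification of limits of entrance times.

\section{Rate measure facts}
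The first three lemmas extend facts which are known for Brownian motion (cf.\ \cite{BDM}, and \cite{Ge} for general processes).

\begin{lemma}\label{order_lemma}
The operators $R^\eta_\beta$ preserve positivity, and the following are equivalent: (a) $\eta\preceq\eta'$; (b) $R^{\eta'}_\beta f\le R^\eta_\beta f$ for all $\beta>0$ and $f\ge0$; (c) $\int v^2d\eta\le\int v^2d\eta'$ for all $v\in\DE$. In particular $R^\eta_\beta\le G_\beta$.
\end{lemma}

\begin{pf}
Let $f\ge0$, $u=R^\eta_\beta f$ and $u'=R^{\eta'}_\beta f$. Taking $v=u^-$ in \eqref{relaxed_eqn} and using (F1) gives $u\ge0$.

If (a) holds then $\int g\,d\eta\le\int g\,d\eta'$ for all quasi-continuous $g\ge0$. The function $v=(u'-u)^+$ lies in $D_{\eta'}\subset D_\eta$, and
\[
\E_\beta(v,v)\le\E_\beta(u'-u,v)=\int uv\,d\eta-\int u'v\,d\eta'\le0 .
\]
This gives (b). Applying (F3) to $|v|$ shows that (b) implies (c). Finally, a quasi-open set agrees q.e.\ with $\{v>0\}$ for some $v\ge0$ in $\DE$, by (F7). Applying (c) to $1\wedge jv$ and letting $j\to\infty$ gives (a).
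\end{pf}

\begin{lemma}\label{rep_lemma}
Let $\eta$ be a rate measure, $w=R^\eta_\alpha f_0$ and $O=\{w>0\}$. Every $v\in D_\eta$ vanishes q.e.\ on $O^c$, and $\eta$ is equivalent to a sum $\sum_k\mu_k$ of finite measures with finite energy. For any such sum the partial sums converge to $\eta$ in $\M$, and for q.e.\ $x$,
\begin{equation}\label{fk_eqn}
R^\eta_\beta f(x)=\Ex_x\left[\int_0^\infty e^{-\beta t}S^\eta_tf(X_t)\,dt\right],\qquad \Pb_x\left(S^\eta_0=\one_O(x)\right)=1 .
\end{equation}
\end{lemma}

\begin{pf}
Let $\mathcal I$ be the space of functions $f$ with $|f|\le Cf_0$ for some $C$. It is dense in $L^2(m)$, so by \eqref{relaxed_eqn} and Lax--Milgram $R^\eta_\alpha\mathcal I$ is dense in $D_\eta$. Since $|R^\eta_\alpha f|\le Cw$, the first statement follows.

By (F4) and (F7) there is a measure $\mu$ with finite energy such that $\int v\,d\mu=(f_0,H_{O^c}v)$ on $\DE$. A function in $\DE$ vanishes $\mu$-a.e.\ exactly when it vanishes q.e.\ on $O^c$. By Lemma~\ref{order_lemma}, $\eta$ is equivalent to $\one_O\eta+\mu+\mu+\cdots$. Since $w\in L^2(\eta)$, the measure $\one_O\eta$ is $\sigma$-finite, and (F4) gives the required sum.

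We may now assume that $\eta=\sum_k\mu_k$. Let $\rho_j$ be the $j$th partial sum, let $f\ge0$ be bounded and in $L^2(m)$, and let $u_j$ be the expectation in \eqref{fk_eqn} formed with $\rho_j$. The Markov property and (F5) give
\begin{equation}\label{duhamel_eqn}
u_j+G_\beta(u_j\rho_j)=G_\beta f\quad\text{q.e.}
\end{equation}
Hence $u_j=R^{\rho_j}_\beta f$, and $\E_\beta(u_j,u_j)+\int u_j^2\,d\rho_j$ is bounded. The $u_j$ decrease to the expectation $u$ in \eqref{fk_eqn}. By (F2) and Fatou's lemma, $u$ is a quasi-continuous member of $D_\eta$, and $u_j\to u$ weakly in $\DE$. The vectors $(\one_{\{k\le j\}}u_j)_k$ are bounded in $\bigoplus_kL^2(\mu_k)$ and converge pointwise, so they converge weakly. Thus $\int u_jv\,d\rho_j\to\int uv\,d\eta$ for $v\in D_\eta$, and $u=R^\eta_\beta f$. The formula extends to all $f\in L^2(m)$ by approximation.

Finally $A_{0+}$ is $0$ or $\infty$, by dominated convergence, and Blumenthal's zero-one law gives the last statement.
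\end{pf}

Equation \eqref{fk_eqn} will also be used to define $R^\eta_\beta f$ for bounded $f$.

\begin{lemma}\label{stable_lemma}
Let $\pi$ be a smooth probability measure. If $\eta_n\to\eta$ then $\tau_{\eta_n}\wedge\zeta\to\tau_\eta\wedge\zeta$, $\Pb_\pi$-stably. Up to $\Pb_\pi$-null sets, $S^\eta$ depends only on the class of $\eta$, and we have $S^{\eta+\eta'}=S^\eta S^{\eta'}$ and $\tau_{\infty_B}=D_B$.
\end{lemma}

\begin{pf}
Let $g_0,\dots,g_k$ be bounded and continuous on $E$, let $\beta_i>0$, and put $t_0=0$. For a randomized stopping time $\sigma\le\zeta$ define
\[
J(\sigma)=\int_{0<t_1<\dots<t_k}e^{-\sum_i\beta_i(t_i-t_{i-1})}\,\Ex_\pi\Big[S^\sigma_{t_k}\prod_{i=0}^kg_i(X_{t_i})\Big]dt_1\cdots dt_k .
\]
These functionals are continuous in the stable topology. They determine $\sigma$, by uniqueness of Laplace transforms, right continuity, and the fact that $S^\sigma$ is adapted. Since $A_{t+}=A_t$ for all but one $t$, the Markov property gives
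\begin{equation}\label{iterated_eqn}
J(\tau_\eta\wedge\zeta)=\int g_0\,R^\eta_{\beta_1}\big(g_1R^\eta_{\beta_2}(\cdots R^\eta_{\beta_k}g_k)\big)\,d\pi .
\end{equation}
The right side is continuous in $\eta$ when $\pi$ has finite energy and $g_k\in L^2(m)$. The general case follows by approximating $\pi$ in total variation, using (F4), and restricting $g_k$ to sets of finite measure. The errors are uniform in $\eta$ because $R^\eta_\beta\le G_\beta$. Compactness of the space of randomized stopping times now gives the first statement.

Equation \eqref{iterated_eqn} also holds with $\tau_\eta,R^\eta$ replaced by $D_B,R^B$. Each of $\tau_\eta$ and $D_B$ is either less than $\zeta$ or infinite, so each is determined by its resolvent. The remaining statements follow.
\end{pf}

\begin{lemma}\label{local_lemma}
Let $\eta_n\to\eta$ and $\eta'_n\to\eta'$. If $U$ is quasi-open and $\one_U\eta_n\preceq\one_U\eta_n'$ for all $n$, then $\one_U\eta\preceq\one_U\eta'$.
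\end{lemma}

\begin{pf}
Let $\kappa=\infty_{U^c}$. By Lemma~\ref{stable_lemma}, $\tau_{\eta_n+\kappa}\wedge\zeta=\tau_{\eta_n}\wedge D_{U^c}\wedge\zeta$ converges stably to $\tau_{\eta+\kappa}\wedge\zeta$. By \eqref{fk_eqn}, $R^{\eta_n+\kappa}_\beta\to R_\beta^{\eta+\kappa}$ in the weak operator topology, and likewise for $\eta_n'$. Also $\eta_n+\kappa\preceq\eta'_n+\kappa$. Condition (b) of Lemma~\ref{order_lemma} passes to weak limits, so $\eta+\kappa\preceq\eta'+\kappa$. Apply this to quasi-open subsets of $U$.
\end{pf}

\section{A criterion for a rate measure}

\begin{proposition}\label{criterion_prop}
Let $R$ be a bounded, positivity preserving linear operator on $L^2(m)$ with values in $\DE$. Suppose that
\begin{equation}\label{sub_eqn}
\E_\alpha(Rf,v)\le(f,v)
\end{equation}
holds for $f\in L^2(m)$ and $v\in\DE$ in each of the following cases:
\[
\text{(a) } f\ge0\text{ and }v\ge0;\qquad\text{(b) } 0\le v\le(Rf)^+ .
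\]
Then $R=R^\eta_\alpha$ for some rate measure $\eta$. Conversely, every $R^\eta_\alpha$ has these properties.
\end{proposition}

\begin{pf}
For $R^\eta_\alpha$, case (b) is immediate from \eqref{relaxed_eqn}, and case (a) follows from \eqref{duhamel_eqn} on letting $j\to\infty$.

Now let $R$ be given. By (a) and (F4), for $f\ge0$ there is a measure $\lambda_f$ with finite energy such that $(f,v)-\E_\alpha(Rf,v)=\int v\,d\lambda_f$. Let $w=Rf_0$ and $\lambda=\lambda_{f_0}$. If $0\le f\le Cf_0$ then $\lambda_f\le C\lambda$. Hence for every $f\in\mathcal I$ there is a bounded function $k_f$, linear in $f$, with $k_{f_0}=1$ and
\begin{equation}\label{density_eqn}
(f,v)-\E_\alpha(Rf,v)=\int vk_f\,d\lambda\quad\text{for all }v\in\DE .
\end{equation}

Let $u=Rf$ and $v\ge0$. By (b), $\int(v\wedge ju^+)k_f\,d\lambda\ge0$ for every $j$. Letting $j\to\infty$ gives $\int_{\{u>0\}}vk_f\,d\lambda\ge0$. By (F4) it follows that $k_f\ge0$ holds $\lambda$-a.e.\ on $\{u>0\}$. Apply this to $\pm(f-cf_0)$ for all rational $c$. We find that $k_f\ge c$ on $\{u>cw\}$ and $k_f\le c$ on $\{u<cw\}$, $\lambda$-a.e. Thus $k_f=u/w$ holds $\lambda$-a.e.\ on $O=\{w>0\}$. Define
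\[
\eta=\one_Ow^{-1}\lambda+\infty_{O^c} .
\]
Since $|u|\le Cw$ and $\int w\,d\lambda<\infty$, we have $u\in D_\eta$. For $v\in D_\eta$, equation \eqref{density_eqn} is \eqref{relaxed_eqn}. Hence $R=R^\eta_\alpha$ on the dense subspace $\mathcal I$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{strong_thm}(i)]
Let $u_n=R^{\eta_n}_\alpha f$ and $u=Rf=\lim u_n$. The sequence $z_n=u_n-u$ is bounded in $\DE$ and tends weakly to $0$ there. Hence $R$ satisfies \eqref{sub_eqn} in case (a).

For case (b), let $0\le v\le u^+$ and define
\[
y_n=v\wedge z_n^-,\qquad v_n=v-y_n=(v-z_n^-)^+,\qquad r_n=z_n^--y_n=(z_n^--v)^+ .
\]
By (F1) and (F2), $y_n$ and $r_n$ tend to $0$ weakly in $\DE$. Where $v_n>0$ we have $v\le u$, and so $v_n\le u-z_n^-\le u_n$. Thus $0\le v_n\le u_n^+$, and case (b) for $\eta_n$ gives
\begin{equation}\label{lattice_eqn}
(f,v_n)\ge\E_\alpha(u_n,v_n)=\E_\alpha(u_n,v)-\E_\alpha(u,y_n)-\E_\alpha(z_n,y_n).
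\end{equation}
Since $z_n^+\wedge y_n=0$ and $r_n\wedge v_n=0$, (F1) shows that
\begin{align*}
\E_\alpha(z_n,y_n)&=\E_\alpha(z_n^+,y_n)-\E_\alpha(y_n,y_n)+\E_\alpha(r_n,v_n)-\E_\alpha(r_n,v)\\
&\le-\E_\alpha(r_n,v).
\end{align*}
The last term tends to $0$. Letting $n\to\infty$ in \eqref{lattice_eqn} gives $(f,v)\ge\E_\alpha(u,v)$. By Proposition~\ref{criterion_prop}, $R=R^\eta_\alpha$, and Lemma~\ref{stable_lemma} completes the proof.
\end{pf}

For local forms case (b) follows from domination alone. Results of this kind are known (cf.\ \cite{AW}). The following version is needed for Theorem~\ref{gauss_thm}.

\begin{lemma}\label{dominated_lemma}
Let $\E$ be symmetric, with $\E(u,v)=0$ whenever $u\wedge v=0$. Let $R_\beta$, $\beta>0$, be operators on $L^2(m)$ which satisfy the resolvent equation, with $0\le R_\beta f\le G_\beta f$ for $f\ge0$. Then for some rate measure $\eta$, $R_\beta=R^\eta_\beta$ for all $\beta$.
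\end{lemma}

\begin{pf}
Let $u=R_\alpha f$, so that
\begin{equation}\label{dom_eqn}
u=R_{\alpha+\beta}(f+\beta u)\le G_{\alpha+\beta}(f+\beta u)^+ .
\end{equation}
If $f\ge0$, this shows that $h=G_\alpha f-u$ satisfies $\beta G_{\alpha+\beta}h\le h$. Hence
\[
\beta(h-\beta G_{\alpha+\beta}h,h)\le\beta(h-\beta G_{\alpha+\beta}h,G_\alpha f)=(h,\beta G_{\alpha+\beta}f),
\]
which is bounded in $\beta$. By (F3), $h\in\DE$ and $\E_\alpha(h,v)\ge0$ for $v\ge0$. Thus $R_\alpha$ has values in $\DE$ and case (a) holds.

For general $f$ let $g_\beta=(f+\beta u)^+-\beta u^+$. Then $|g_\beta|\le|f|$, and $g_\beta\to f$ on $\{u>0\}$ as $\beta\to\infty$. By \eqref{dom_eqn}, $u^+-\beta G_{\alpha+\beta}u^+\le G_{\alpha+\beta}g_\beta$. Take the inner product with $\beta v$, where $0\le v\le u^+$, and let $\beta\to\infty$. This gives $\E_\alpha(u^+,v)\le(f,v)$. Since $\E_\alpha(u^-,v)=0$, case (b) holds. So $R_\alpha=R^\eta_\alpha$, and the resolvent equation gives the other values of $\beta$.
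\end{pf}

\section{Proof of Theorem~\ref{strong_thm}(ii)}
In this section points are polar. The first lemma provides holes which, once entered, are unlikely to be visited again much later.

\begin{lemma}\label{good_lemma}
Let $\eps>0$. Every set $C$ with $m(C)>0$ contains a compact $F\in\CC$ with $m(F)>0$ and $\lVert e_F\rVert_2^2\le\eps\,\Cp(F)$.
\end{lemma}

\begin{pf}
Let $B_r(x)$ be the open ball, and let
\[
h_r(x)=\int\Ex_y\big[e^{-\alpha D_{B_r(x)}}\big]\,\hat G_\alpha(x,dy).
\]
As $r\searrow0$ the times $D_{B_r(x)}$ increase to a limit $T$, and $X_T=x$ a.s.\ on $\{T<\infty\}$ by quasi-left continuity. So the integrand decreases to $0$ if $y\ne x$ and $x,y$ lie outside an exceptional set $N$. The measure $m(dx)\hat G_\alpha(x,dy)=m(dy)G_\alpha(y,dx)$ charges neither the diagonal nor $\{y\in N\}$. Hence $h_r\searrow0$, $m$-a.e.

Choose $r,\delta>0$ and a compact $F\subset C\cap\{h_r\le\eps\}\cap\{G_\alpha f_0\ge\delta\}$ with positive measure and diameter less than $r$. Then $F\in\CC$ and $\hat G_\alpha e_F\le h_r\le\eps$ on $F$. Therefore
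\[
\lVert e_F\rVert_2^2=(e_F,G_\alpha\gamma_F)=\int\hat G_\alpha e_F\,d\gamma_F\le\eps\,\Cp(F).
\]
\end{pf}

\begin{lemma}\label{hit_lemma}
If $F\in\CC$ is compact and $v\ge0$ is in $\DE$, then $\alpha(f_0,H_Fv)\le\int v\,d\hat\gamma_F$.
\end{lemma}

\begin{pf}
By (F7), $(f_0,H_Fv)=\E_\alpha(H_Fv,\hat G_\alpha f_0)=\E_\alpha(v,\hat H_F\hat G_\alpha f_0)$. So the right side minus the left side is $\E_\alpha(v,\hat H_Fh)$, where $h=1-\alpha\hat G_\alpha f_0$. Since $f_0\le1$, $h$ is $\alpha$-excessive for the dual process. The same is then true of $\hat H_Fh\in\DE$, and (F4) applies.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{strong_thm}(ii)]
By Lemma~\ref{rep_lemma} we may assume that $\eta$ is finite and has finite energy. Let $f_1,\dots,f_k$ be bounded nonnegative functions in $L^2(m)$, and let $u_l=R^\eta_\alpha f_l$. The $u_l$ are bounded, and $u_l=G_\alpha f_l-G_\alpha(u_l\eta)$ by \eqref{duhamel_eqn}. Since $L^2(m)$ is separable and $0\le R^\Lambda_\alpha f_l\le G_\alpha f_l$, it is enough to find compact sets $\Lambda$ which make $\sum_l(f_0,|R^\Lambda_\alpha f_l-u_l|)$ arbitrarily small.

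Let $\eps\in(0,1)$. Call $F$ \emph{good} if it has the properties in Lemma~\ref{good_lemma} and each $u_l$ varies by at most $\eps$ on $F$. Every set of positive measure contains a good set. Let $c^l_F=\inf_Fu_l$. Regarding measures with finite energy as elements of the dual space $\DE'$, consider the following vectors in $(\DE')^{k+1}\times\mathbb R$:
\[
z_F=\big(c^1_F\gamma_F,\dots,c^k_F\gamma_F,\hat\gamma_F,\Cp(F)\big),\qquad z=\big(u_1\eta,\dots,u_k\eta,\eta,\eta(E)\big).
\]

We claim that $z$ is in the closed convex cone generated by the $z_F$ with $F$ good. If not, there is a functional $(v_1,\dots,v_k,v_0,s)\in\DE^{k+1}\times\mathbb R$ which is positive at $z$ and nonpositive at every such $z_F$. The quasi-continuous function $\sum_lu_lv_l+v_0+s$ then has positive integral with respect to $\eta$. By (F2) it is positive on a set of positive $m$-measure. Restricting to a subset on which all the functions involved are nearly constant, we obtain a set $C$ with $m(C)>0$ such that
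\[
\sum_lc^lv_l(x)+v_0(y)+s>0
\]
for all $x,y\in C$ and all $c^l$ in the closure of $u_l(C)$. Take a good $F\subset C$. Both $\gamma_F$ and $\hat\gamma_F$ are carried by $F$ and have mass $\Cp(F)>0$. So the functional is positive at $z_F$, a contradiction.

Thus there are finitely many good sets $F$, and numbers $p_F>0$, such that each component of $z-\sum p_Fz_F$ has norm at most $\eps$. Let $N_F$ be independent Poisson variables with means $p_F$, let $\tilde\Ex$ denote expectation for them, and let $\Lambda$ be the union of the sets $F$ with $N_F\ge1$.

Fix $l$ and drop it from the notation. Put
\[
Z=\sum_FN_Fc_Fe_F,\qquad\xi=G_\alpha(u\eta)-Z,
\]
so that $G_\alpha f-Z=u+\xi$. By the strong Markov property $H_\Lambda Z=Z$. Since $R^\Lambda_\alpha f=G_\alpha f-H_\Lambda G_\alpha f$, we have $R^\Lambda_\alpha f-u=\xi-H_\Lambda(u+\xi)$. Also $D_\Lambda=D_F$ for some $F$ with $N_F\ge1$, unless $\Lambda$ is empty. Hence
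\begin{equation}\label{error_eqn}
|R^\Lambda_\alpha f-u|\le|\xi|+\sum_FN_FH_F|u+\xi| .
\end{equation}
Computing the mean and variance of $Z(x)$ gives $\tilde\Ex|\xi|\le\theta$ q.e., where
\[
\theta=\Big|G_\alpha\Big(u\eta-\sum_Fp_Fc_F\gamma_F\Big)\Big|+\Big(\sum_Fp_Fc_F^2e_F^2\Big)^{1/2}.
\]
We have $\sum p_F\Cp(F)\le\eta(E)+1$. By (F1), $\en\theta$ is bounded independently of $\eps$, and because the sets are good, $\lVert\theta\rVert_2=O(\eps^{1/2})$. So $\theta\to0$ weakly in $\DE$ as $\eps\to0$.

A Poisson variable $N$ with mean $p$ satisfies $\tilde\Ex[N\Phi(N)]=p\,\tilde\Ex[\Phi(N+1)]$. Increasing $N_F$ by one changes $u+\xi$ to $u-c_Fe_F+\xi$, and $|u-c_Fe_F|\le\eps$ on $F$. Therefore
\[
\tilde\Ex\big[N_FH_F|u+\xi|\big]\le p_FH_F(\eps e_F+\theta).
\]
By \eqref{error_eqn} and Lemma~\ref{hit_lemma},
\begin{align*}
\tilde\Ex\,(f_0,|R^\Lambda_\alpha f-u|)&\le(f_0,\theta)+\frac1\alpha\sum_Fp_F\int(\eps+\theta)\,d\hat\gamma_F\\
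&\le(f_0,\theta)+\frac1\alpha\Big(\eps(\eta(E)+1)+\int\theta\,d\eta+\eps\en\theta\Big).
\end{align*}
This tends to $0$ with $\eps$. Summing over $l$ and choosing a suitable realization of $\Lambda$ completes the proof.
\end{pf}

\section{Proof of Theorem~\ref{rellich_thm}}
Let $y\in\DE$ vanish q.e.\ on a set $\Lambda$, possibly empty, and let $z=\beta R^\Lambda_{\alpha+\beta}y$. Taking $v=y-z$ in \eqref{relaxed_eqn} gives $\beta\lVert y-z\rVert_2^2=\E_\alpha(z,y)-\E_\alpha(z,z)$. Hence
\begin{equation}\label{approx_eqn}
\lVert y-\beta R^\Lambda_{\alpha+\beta}y\rVert_2\le K_\alpha\beta^{-1/2}\en y .
\end{equation}
By (F1), the Rellich property need only be checked for nonnegative sequences.

Suppose that \eqref{ac_eqn} holds, and let $v_n\ge0$ be bounded in $\DE$. Pass to a subsequence such that $v_n\wedge M$ converges weak$^*$ in $L^\infty(m)$ for each integer $M$. Then $G_{\alpha+\beta}(v_n\wedge M)$ converges boundedly and $m$-a.e.\ for each $\beta$. By \eqref{approx_eqn}, $v_n\wedge M$ is Cauchy in $L^1(\pi_0)$. Thus $v_n$ is Cauchy in $\pi_0$-measure, and (i) holds.

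Suppose that (i) holds. For $\eta_n\in\M$ the sequence $R^{\eta_n}_\alpha f$ is bounded in $\DE$ and dominated by $G_\alpha|f|$, so a subsequence converges in $L^2(m)$. A diagonal argument and Theorem~\ref{strong_thm}(i) give (ii). By Lemma~\ref{stable_lemma}, (ii) implies (iii).

Finally suppose that (iii) holds, and let $v_n\ge0$ be bounded in $\DE$. For each rational $c>0$ choose compact sets $\Lambda_c(n)\subset\{v_n\le c\}$ with $\pi_0(\{v_n\le c\}-\Lambda_c(n))<1/n$. After passing to a subsequence, $D_{\Lambda_c(n)}\wedge\zeta$ converges stably to some $\tau_{\eta_c}\wedge\zeta$ for every $c$. Let $O_c$ be the set given by Lemma~\ref{rep_lemma} for $\eta_c$. The limit time is positive when $X_0\in O_c$ and zero otherwise. From the first fact,
\begin{equation}\label{inside_eqn}
\pi_0(O_c\cap\{v_n\le c\})\to0 .
\end{equation}
The function $y_n=(v_n-c)^+\wedge1$ vanishes on $\Lambda_c(n)$. From the second fact, for each $\beta$,
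\[
\int_{E-O_c}\beta R^{\Lambda_c(n)}_{\alpha+\beta}y_n\,d\pi_0\le\Ex_{\pi_0}\Big[\one_{\{X_0\notin O_c\}}\big(1-e^{-\beta(D_{\Lambda_c(n)}\wedge\zeta)}\big)\Big]\to0 .
\]
By \eqref{approx_eqn}, $y_n\to0$ in $\pi_0$-measure on $E-O_c$. Together with \eqref{inside_eqn} this shows that $\pi_0(v_n\le c,\ v_k>c+\eps)\to0$ as $n,k\to\infty$, for all rational $c>0$ and all $\eps>0$. Since $v_n$ is bounded in $L^1(\pi_0)$, letting $c$ run over a finite grid shows that $v_n$ is Cauchy in $\pi_0$-measure. Thus (i) holds.\hfill\rule{0.1in}{0.1in}

\section{Proof of Theorem~\ref{capacity_thm}}

\begin{lemma}\label{cap_lemma}
Consider rate measures carried by a quasi-closed set $B\in\CC$.
\begin{description}
\item{(a)} $\Cp(\rho)$ does not depend on $B$. It is subadditive in $\rho$, and $\Cp(\rho)\le\rho(E)$. Also $\Cp(\infty_C)=\Cp(C)$ for $C\subset B$. If $\rho$ has finite energy then $\Cp(\rho)=\int(1-e_\rho)\,d\rho$.
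\item{(b)} $\Cp$ is monotone for $\preceq$, and continuous for convergence in $\M$.
\item{(c)} If $\rho\le\rho'$ are distinct measures with finite energy, then $\Cp(\rho)<\Cp(\rho')$.
\end{description}
\end{lemma}

\begin{pf}
(a) If $\rho$ has finite energy, it is finite because $B\in\CC$. The Markov property and (F5) give
\begin{equation}\label{equil_eqn}
e_\rho=G_\alpha\big((1-e_\rho)\rho\big).
\end{equation}
Since $\hat G_\alpha\hat\gamma_B=1$ q.e.\ on $B$, we obtain $\Cp(\rho)=\int(1-e_\rho)\,d\rho$. In general the partial sums $\rho_j$ in Lemma~\ref{rep_lemma} are carried by $B$, because $B^c$ is quasi-open, and $e_{\rho_j}\nearrow e_\rho$. This gives independence of $B$ and the bound by $\rho(E)$. Subadditivity follows from $1-S^\rho S^{\rho'}\le(1-S^\rho)+(1-S^{\rho'})$. By (F7), $\Cp(\infty_C)=\E_\alpha(e_C,\hat e_B)=\E_\alpha(e_C,e_C)$.

(b) If $\tau=\tau_\rho$ is finite, $dA$ charges every interval $(\tau,t]$. Each such interval therefore contains times at which $X$ is in $B$. By right continuity, $e_B(X_\tau)=1$. Thus $e_\rho(x)=\Ex_x[e^{-\alpha\tau}e_B(X_\tau)]$. Let $g_k=k(e_B-kG_{\alpha+k}e_B)\ge0$. By (F3), $G_\alpha g_k=kG_{\alpha+k}e_B\to e_B$ in $\DE$. The strong Markov property and (F6) give
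\[
\Big|\Cp(\rho)-\int\big(G_\alpha g_k-R^\rho_\alpha g_k\big)\,d\hat\gamma_B\Big|\le C\en{e_B-G_\alpha g_k},
\]
with $C$ independent of $\rho$ and $k$. The integral is monotone and continuous in $\rho$, and (b) follows.

(c) Let $e'=e_{\rho'}$, and let $\hat e$ be the function $e_\rho$ for the dual process. By \eqref{equil_eqn} and duality, $\int e'(1-\hat e)\,d\rho=\int\hat e(1-e')\,d\rho'$. Hence
\[
\int(1-e')\,d\rho'-\int(1-\hat e)\,d\rho=\int(1-e')(1-\hat e)\,d(\rho'-\rho).
\]
Taking $\rho'=\rho$ shows that $\int(1-\hat e)\,d\rho=\Cp(\rho)$. Since $e'<1$ and $\hat e<1$ hold q.e., (c) follows.
\end{pf}

\begin{lemma}\label{continuity_lemma}
If $\M$ is compact, then $I_\varphi$ is continuous on $\M$ for every $\varphi\in\T$.
\end{lemma}

\begin{pf}
Let $\eta_n\to\eta$, let $U_t=\{\varphi>t\}$, and let $B\in\CC$ be a quasi-closed set containing $U_0$ q.e. Fix $t>0$ and let $\rho$ be any limit point of $\one_{U_t}\eta_n$. Apply Lemma~\ref{local_lemma} with the quasi-open sets $B^c$, $\{\varphi<t\}$, $E$ and $U_t$. It shows that $\rho$ is carried by $B\cap\{\varphi\ge t\}$, that $\rho\preceq\eta$, and that $\one_{U_t}\eta\preceq\rho$. Hence
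\[
\one_{U_t}\eta\preceq\rho\preceq\one_{U_s}\eta\quad\text{for }0<s<t .
\]
By Lemma~\ref{cap_lemma}(b), $\Cp(\one_{U_t}\eta_n)\to\Cp(\one_{U_t}\eta)$ at each continuity point of the monotone function $t\mapsto\Cp(\one_{U_t}\eta)$. All these capacities are at most $\Cp(B)$, so bounded convergence applies.
\end{pf}

\begin{lemma}\label{unique_lemma}
If $I_\varphi(\eta)\le I_\varphi(\eta')$ for all $\varphi\in\T$, then $\eta\preceq\eta'$.
\end{lemma}

\begin{pf}
By Lemma~\ref{rep_lemma} we may take $\eta=g\mu$ and $\eta'=g'\mu$, where $\mu$ is finite and has finite energy, and $g,g'$ have values in $[0,\infty]$. Let $w=R^{\eta'}_\alpha f_0$, so that $\eta'(w>\delta)<\infty$ for $\delta>0$. Members of $D_{\eta'}$ vanish q.e.\ on $\{w=0\}$. By Lemma~\ref{order_lemma}(c) it is enough to show that $g\le g'$ holds $\mu$-a.e.\ on $\{w>0\}$.

If this fails, there are $\delta,M>0$ and a compact set $K\subset\{w>2\delta,\ g>g',\ g'\le M\}$ with $\mu(K)>0$. By Lemma~\ref{cap_lemma},
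\begin{equation}\label{strict_eqn}
\Cp(\one_K\eta')<\Cp\big(\one_K(g\wedge(M+1))\mu\big)\le\Cp(\one_K\eta).
\end{equation}
Choose $\psi\in\T$ with $\one_K\le\psi\le1$. For the quasi-continuous class $\T$ one can take $\psi=1\wedge(w/\delta-1)^+$. Let $\varphi_j=\psi\,(1-j\,d(\cdot,K))^+$. Divide $\{\varphi_j>0\}-K$ into the part $C_j$ where $w>\delta$ and the part $C_j'$ where $w\le\delta$. By Lemma~\ref{cap_lemma},
\[
\Cp(\one_K\eta)\le I_{\varphi_j}(\eta)\le I_{\varphi_j}(\eta')\le\Cp(\one_K\eta')+\eta'(C_j)+\Cp(C'_j).
\]
Clearly $\eta'(C_j)\to0$. Let $(F_k)$ be a nest of compact sets on each of which $w$ is continuous. The compact set $F_k\cap\{w\le\delta\}$ misses $K$, so $C'_j\cap F_k$ is empty for large $j$. Take $v\in\DE$ with $v\ge1$ q.e.\ on $\{\psi>0\}$, and $v_k\to v$ in $\DE$ with $v_k=0$ q.e.\ outside $F_k$. By (F7), $\limsup_j\Cp(C_j')\le K_\alpha^2\en{v-v_k}^2$ for all $k$. Hence $\Cp(C'_j)\to0$, which contradicts \eqref{strict_eqn}.
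\end{pf}

\begin{pf}[Proof of Theorem~\ref{capacity_thm}]
The space $\M$ is compact. By Lemmas~\ref{stable_lemma} and~\ref{continuity_lemma}, (ii) implies (i) and (iii). If (i) holds, all limit points of $\eta_n$ have the same resolvent, by \eqref{fk_eqn}. If (iii) holds, they coincide by Lemmas~\ref{continuity_lemma} and~\ref{unique_lemma}. In either case (ii) follows. The same two lemmas give the characterization of $\eta$.

Suppose now that points are polar. By Lemma~\ref{cap_lemma}(a), $I_{\varphi_i}(\eta)\le\int\varphi_i\,d\eta$, so the supremum in \eqref{formula_eqn} is at most $\int\varphi\,d\eta$. For the reverse inequality take $\eta=\sum_k\mu_k$ as in Lemma~\ref{rep_lemma}. Let $\rho$ be a partial sum, with additive functional $A$. For q.e.\ $x$,
\[
h_r(x)=\Ex_x\Big[\int_0^\infty e^{-\alpha t}\one_{\{d(X_t,x)\le r\}}\,dA_t\Big]\searrow0\quad\text{as }r\searrow0 .
\]
Given $\eps>0$, we can therefore find $r>0$ and finitely many disjoint compact sets $K_i\subset\{h_r\le\eps\}$, covering all but $\eps$ of the mass of $\rho$, such that $K_i$ has diameter at most $r$ and $\varphi$ varies by at most $\eps$ on $K_i$. By \eqref{equil_eqn} and (F5), $e_{\one_{K_i}\rho}\le h_r\le\eps$ q.e.\ on $K_i$. So $\Cp(\one_{K_i}\rho)\ge(1-\eps)\rho(K_i)$. Choose continuous $\psi_i$ with disjoint supports and $\one_{K_i}\le\psi_i\le1$, and let $\varphi_i=\varphi\psi_i$. Then
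\[
\sum_iI_{\varphi_i}(\eta)\ge(1-\eps)\sum_i\rho(K_i)\inf_{K_i}\varphi .
\]
The right side tends to $\int\varphi\,d\rho$ as $\eps\to0$. Letting $\rho\nearrow\eta$ proves \eqref{formula_eqn}.
\end{pf}

\section{Proof of Theorem~\ref{gauss_thm}}
Let $T_t$ be the semigroup of $X=X^Q$. Write $W_k(g)$ for the multiple Wiener integral of a symmetric tensor $g\in\HH^{\otimes k}$, so that $T_tW_k(g)=W_k((e^{-tQ})^{\otimes k}g)$. Two facts about these integrals will be used. First, all $L^p$ norms, $2\le p<\infty$, are equivalent on a finite sum of chaoses. Second, a sequence of vectors of multiple integrals of fixed positive orders has a Gaussian limit in law if the covariances converge and each component $W_k(g_n)$ has contractions $g_n\otimes_rg_n\to0$ for $1\le r<k$ (\cite{NP}, \cite{PT}).

Fix a free ultrafilter on the positive integers. In the next two lemmas limits in $n$ are taken along it. Let $\LL$ be the space of bounded sequences in $L^2(m)$, modulo those whose norms tend to $0$. This is a Hilbert space and a vector lattice, and any bounded sequence of operators on $L^2(m)$ acts on it. Let $\LL_k$ consist of the sequences in the $k$th chaos. Multiplication is a bounded bilinear map on any finite sum of the $\LL_k$.

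For $k\ge1$ let $\PP_k$ be the space of elements of $\LL_k$ which are orthogonal to all products in $\LL_r\LL_{k-r}$, $1\le r<k$. These are called primitive in \cite{As}. For symmetric tensors,
\[
\int W_k(g)W_r(g')W_{k-r}(g'')\,dm=k!\,\langle g,g'\otimes g''\rangle .
\]
So $(W_k(g_n))\in\PP_k$ if and only if, for $1\le r<k$, the norm of $g_n$ as an operator from $\HH^{\otimes r}$ to $\HH^{\otimes(k-r)}$ tends to $0$. It follows that $T_t$ preserves $\PP_k$, and that $g_n\otimes_rg_n\to0$ for elements of $\PP_k$.

Let $\PP=\bigoplus_k\PP_k$. Constant sequences identify $\HH$ with a subspace of $\PP_1$. Let $W$ be an isonormal Gaussian process over $\PP$. For a closed subspace $V\subset\PP$, let $\Gamma(V)$ be the $L^2$ space generated by $W(V)$. Let $T^*_t$ be the second quantization of $T_t|_\PP$, acting on $\Gamma(\PP)$. The next lemma is a version of the representation theorem of \cite{As} (see also \cite{HMP}), and we include the short proof.

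\begin{lemma}\label{chaos_lemma}
The map $\iota:p(W(F^1),\dots,W(F^j))\mapsto p(F^1,\dots,F^j)$, for polynomials $p$ and primitive $F^i$, extends to an isometry from $\Gamma(\PP)$ into $\LL$ whose range contains every $\LL_k$. It commutes with absolute values, and with multiplication by bounded continuous functions of finitely many coordinates of $X$. Also $T_t\iota=\iota T_t^*$.
\end{lemma}

\begin{pf}
By the two facts quoted, the vectors $(F^i_n(X_0),F^i_n(X_t))_{i\le j}$ converge under $\Pb_m$, in law and with all moments, to a Gaussian vector. Its covariances are $\langle F^i,F^l\rangle$ at equal times and $\langle T_tF^i,F^l\rangle$ between the two times. Hence $\iota$ is isometric, and $\langle\iota p,T_t\iota q\rangle=\langle p,T_t^*q\rangle$. Expanding $\lVert T_t\iota q-\iota T^*_tq\rVert^2$ and using the semigroup property gives $0$. Convergence in law also gives $\lVert\,|\iota p|-\iota q\rVert=\lVert\,|p|-q\rVert$ for polynomials $p,q$. Letting $q\to|p|$ shows that $\iota$ commutes with absolute values. Multiplication is treated in the same way.

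Let $V_k\subset\bigoplus_{j\le k}\LL_j$ be the closed span of the products of primitive elements whose orders add up to at most $k$, including the empty product. We show by induction that equality holds. Suppose $F\in\bigoplus_{j\le k}\LL_j$ is orthogonal to $V_k$. By the induction hypothesis $F\in\LL_k$, and $F$ is orthogonal to $\LL_r\LL_{k-r}\subset V_rV_{k-r}\subset V_k$ for $1\le r<k$. So $F\in\PP_k\subset V_k$, and $F=0$.
\end{pf}

The semigroup $T_t$ need not be strongly continuous on $\PP$. As $t\searrow0$ it increases to an orthogonal projection, whose range will be denoted by $\PP^c$. On $\PP^c$ we have $T_t=e^{-tQ^*}$ for a self-adjoint $Q^*$, which agrees with $Q$ on the reducing subspace $\HH$.

\begin{lemma}\label{spectrum_lemma}
Every bounded sequence in $\DE$ belongs to $\iota\Gamma(\PP^c)$. The spectrum of $Q^*$ on $\PP^c\ominus\HH$ is contained in $\Sigma$.
\end{lemma}

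\begin{pf}
Let $b=(b_n)$ be bounded in $\DE$. The part of $b_n$ in chaoses of order at least $k$ has squared norm at most $\E(b_n,b_n)/(ck)$. So $b=\iota b^*$ for some $b^*$. Also $\lVert T_tb_n-b_n\rVert_2^2\le t\,\E(b_n,b_n)$, so $T^*_tb^*\to b^*$ as $t\searrow0$. Since $T^*_t$ converges strongly to the projection on $\Gamma(\PP^c)$, the first statement follows.

Let $F=(W_k(g_n))\in\PP_k\cap\PP^c$ be orthogonal to $\HH$. Then the contraction of $g_n$ with any fixed $h\in\HH$ tends to $0$. For $\delta>0$ let $\Pi_\delta$ be the spectral projection of $Q$ for the union of $(1/\delta,\infty)$ and the $\delta$-neighborhood of $\sigma_{\rm ess}(Q)$. Since $1-\Pi_\delta$ has finite rank, $F$ is also represented by $W_k(\Pi_\delta^{\otimes k}g_n)$. The spectral measures of these functions for the operator $-\log T_1$ are carried by the union of $(1/\delta,\infty)$ and the $k\delta$-neighborhood of $\Sigma$.

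Now let $\psi$ be continuous, with compact support disjoint from $\Sigma$. The operator $\psi(-\log T_1)$ is a continuous function of $T_1$, so it can be computed term by term. Taking $\delta$ small gives $\psi(Q^*)F=0$. Such elements $F$ span a dense subspace of $\PP^c\ominus\HH$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{gauss_thm}]
Suppose that $D_{\Lambda(n)}\to\tau$, $\Pb_m$-stably. The operators $R^{\Lambda(n)}_\beta$ take bounded sequences in $L^2(m)$ to bounded sequences in $\DE$. By Lemma~\ref{spectrum_lemma} they induce, through $\iota$, operators $R^*_\beta$ on $\Gamma(\PP^c)$ which satisfy the resolvent equation. Since $G_\beta$ is a continuous function of $T_1$, it induces the resolvent $G^*_\beta$ of $T^*_t$. Since $\iota$ commutes with absolute values, $0\le R^*_\beta f\le G^*_\beta f$ for $f\ge0$.

Each element of $\Gamma(\PP^c)$ lies in $\Gamma(V)$ for some separable $V$. By enlarging $\HH$ countably many times we obtain a separable $T_t$-invariant subspace $\HH\oplus\HH'$ of $\PP^c$ such that $\Gamma(\HH\oplus\HH')$ is invariant under all $R^*_\beta$. Let $Q'$ be the part of $Q^*$ in $\HH'$. Its spectrum lies in $\Sigma$. On $\Gamma(\HH\oplus\HH')$, $G^*_\beta$ is the resolvent of $X^{Q\oplus Q'}$. By Lemma~\ref{dominated_lemma}, $R^*_\beta=R^\eta_\beta$ for a rate measure $\eta$ of that process.

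Apply \eqref{iterated_eqn} to $\Lambda(n)$, with $\pi=m$ and with functions $g_i$ of finitely many coordinates of $X$. By Lemma~\ref{chaos_lemma} the right side converges along the ultrafilter to the same expression for $\eta$. So the two survival functions in \eqref{hidden_eqn} give the same values to these functionals $J$, and they are equal.

For the converse let $\mathcal S$ be the set of stable limits of entrance times of closed sets. This set is closed. Points are polar for $X$. Indeed, for q.e.\ starting point the first two coordinates form a nondegenerate planar Brownian motion plus a drift which is locally square integrable in time. On bounded time intervals their law is therefore absolutely continuous with respect to that of the Brownian motion (Theorem~7.4 in \cite{LS}). By Theorem~\ref{strong_thm}, $\mathcal S$ contains every stopping time with a rate measure for $X$.

Let $Q'$ and $\eta$ be given, and let $m^*$ be the invariant measure of $X^{Q\oplus Q'}$. By Lemmas~\ref{rep_lemma} and~\ref{stable_lemma} we may assume that $\eta$ is finite and has finite energy. By Hahn--Banach and (F2), $\eta$ is the limit, in the dual of the Dirichlet space, of measures $V_jm^*$, where the $V_j\ge0$ are bounded continuous functions of finitely many coordinates. For bounded $f$, put $u=R^\eta_\alpha f$ and $z_j=R^{V_jm^*}_\alpha f-u$. By \eqref{relaxed_eqn},
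\[
\en{z_j}^2\le\int uz_j\,d(\eta-V_jm^*).
\]
This tends to $0$, since $\en{uz_j}$ is bounded by (F1). Hence it is enough to show that $\mathcal S$ contains the survival function
\[
S[Y]_t=\Ex\Big[\exp\Big(-\int_0^tV(X_s,Y_s)\,ds\Big)\,\Big|\,X\Big],
\]
where $V\ge0$ is bounded and continuous and $Y$ consists of finitely many coordinates of $X^{Q'}$.

If $(X,Y^n)\to(X,Y)$ in finite-dimensional distributions, expanding the exponential shows that $S[Y^n]\to S[Y]$ stably. We use this three times.

First, the covariance of $Y$ is $\int e^{-\lambda|t-s|}M(d\lambda)$, where $M$ is a finite measure on $\Sigma$ with values in the nonnegative definite matrices. Approximating $M$ by measures with finite support in $\Sigma$, we may assume that $Y$ is a linear function of finitely many independent scalar Ornstein--Uhlenbeck processes with rates in $\Sigma$.

Second, a scalar process with rate $\lambda_1+\dots+\lambda_k$ is the limit of
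\[
n^{-1/2}\sum_{j=1}^nZ^{1,j}_t\cdots Z^{k,j}_t,
\]
where the $Z^{i,j}$ are independent scalar processes with rates $\lambda_i$. This is the central limit theorem. Absorbing a polynomial into $V$, we may assume that the components of $Y$ are independent scalar processes with rates $\lambda_1,\dots,\lambda_N$ in $\sigma_{\rm ess}(Q)$, independent of $X$.

Third, choose orthonormal $h^1_n,\dots,h^N_n$ in $\HH$, orthogonal to the first $n$ basis vectors, with $h^i_n$ in the spectral subspace of $Q$ for $(\lambda_i-1/n,\lambda_i+1/n)$. This is possible because these subspaces are infinite-dimensional. Let $Y^n_t=(X_t(h^i_n))_{i\le N}$. The covariances of the Gaussian processes $(X,Y^n)$ converge to those of $(X,Y)$. Since $Y^n_t$ is a function of $X_t$, $S[Y^n]$ has a rate measure for $X$, and so it lies in $\mathcal S$. Hence $S[Y]\in\mathcal S$.
\end{pf}

\section{Examples}\label{examples_section}
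The Rellich property depends only on $m$ and the space $\DE$, and so it holds for $\E$ as soon as it holds for the symmetric part of $\E$. In particular it holds whenever the symmetric part has a heat kernel. It is left open in Section~2.5 of \cite{BN} whether \eqref{ac_eqn} holds for the nonsymmetric forms of \cite{MT}. That question does not need to be settled in order to apply Theorems~\ref{rellich_thm} and~\ref{capacity_thm}.

For a L\'evy process on $\mathbb R^d$ whose exponent $\Psi$ satisfies the sector condition, the Rellich property holds if $\operatorname{Re}\Psi(\xi)\to\infty$ as $|\xi|\to\infty$. Indeed, the Fourier transforms of a bounded sequence in $\DE$ then have uniformly small tails, so the sequence is relatively compact in $L^2_{\rm loc}$.

To see that the Rellich property does not imply \eqref{ac_eqn}, let $X=X^Q$, where $Q$ is diagonal with eigenvalues $a_i=\log\log(i+3)$. Since $a_i\to\infty$, the resolvent of $X$ is compact and the Rellich property holds. Fix $x$ with $n^{-1}\sum_{i\le n}x_i^2\to1$, and consider $n^{-3/4}\sum_{i\le n}x_iy_i$. This tends to $0$ for $m$-a.e.\ $y$. For each $t>0$, under the law of $X_t$ started at $x$ its mean is at least $n^{-3/4}(\log(n+3))^{-t}\sum_{i\le n}x_i^2$, and it tends to $\infty$ almost surely. So $\delta_xG_\alpha$ is singular with respect to $m$, for $m$-a.e.\ $x$.

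The simplest limit with memory occurs on Wiener space, with $\Lambda(n)=\{x:x_n\le0\}$. The entrance times converge stably to the time at which an independent scalar Ornstein--Uhlenbeck process enters $(-\infty,0]$. Here $S_0=1/2$, which by \eqref{fk_eqn} is impossible for a rate measure. For the linear stochastic heat equation on $\mathbb R^d$ with unit mass, $Q=1-\Delta$ and $\Sigma=[1,\infty)$. On a torus $\Sigma$ is empty, and no memory occurs.

\section{Dirichlet form properties}\label{properties_section}
The following standard facts, and their duals, were used above. Roman numerals refer to \cite{MR}.

\begin{description}
\item{(F1)} Normal contractions, such as $v\mapsto v^+\wedge1$, do not increase $\en\cdot$. If $u\wedge v=0$ then $\E_\beta(u,v)\le0$. Also
\[
\en{uv}\le\lVert u\rVert_\infty\en v+\lVert v\rVert_\infty\en u,\qquad \Big\lVert\Big(\sum_iv_i^2\Big)^{1/2}\Big\rVert_\E^2\le\sum_i\en{v_i}^2 .
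\]
See I.4. The last two inequalities hold because the approximating forms of the symmetric part of $\E$ are integrals of $(v(x)-v(y))^2$ and $v(x)^2$.

\item{(F2)} An inequality between quasi-continuous functions which holds $m$-a.e.\ holds q.e.\ (IV.3.3). A convergent sequence in $\DE$ has a subsequence which converges q.e.\ (III.3.5). If a bounded sequence in $\DE$ converges in $L^2(m)$, then it converges weakly in $\DE$, and the Ces\`aro means of a subsequence converge in norm (I.2.12).

\item{(F3)} Let $a$ be a coercive closed form with resolvent $R_\beta$. Then $u$ is in the domain of $a$ if and only if $\beta(u-\beta R_\beta u,u)$ is bounded in $\beta$. For $u,v$ in the domain, $\beta(u-\beta R_\beta u,v)\to a(u,v)$ and $\beta R_\beta u\to u$ in the form norm, as $\beta\to\infty$ (I.2.13). If the domain is not dense, apply this in its closure.

\item{(F4)} A measure $\mu$ has finite energy if it charges no exceptional set and $v\mapsto\int v\,d\mu$ is bounded on $\DE$. Its potentials are defined by
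\[
\E_\beta(G_\beta\mu,v)=\int v\,d\mu=\E_\beta(v,\hat G_\beta\mu).
\]
Every positive bounded functional on $\DE$ is given by a unique such measure, and $\E_\alpha(h,\cdot)$ is positive exactly when $h\in\DE$ is $\alpha$-excessive (III.1.2, VI.2.1). A $\sigma$-finite measure which charges no exceptional set is a countable sum of finite measures with finite energy (by Lemma~9.1 in \cite{BN}).

\item{(F5)} A measure $\mu$ with finite energy is the Revuz measure of a unique positive continuous additive functional $A$. For bounded $g\ge0$ and q.e.\ $x$,
\[
\Ex_x\Big[\int_0^\infty e^{-\beta t}g(X_t)\,dA_t\Big]=G_\beta(g\mu)(x)
\]
(VI.2.4, and equation~(9.1) in \cite{BN}).

\item{(F6)} For $v\in\DE$ and q.e.\ $x$, the process $v(X_t)$ is right continuous $\Pb_x$-a.s. There is an $\alpha$-excessive $h\ge|v|$ with $\en h\le K_\alpha\en v$, and $e^{-\alpha t}h(X_t)$ is a supermartingale. Thus for q.e.\ $x$, $\Ex_x[e^{-\alpha\tau}|v|(X_\tau)]\le h(x)$ for every randomized stopping time $\tau$ (III.1.5, IV.5.30, and Section~9 of \cite{BN}).

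\item{(F7)} For a Borel set $B$ let $H_Bv(x)=\Ex_x[e^{-\alpha D_B}v(X_{D_B})]$. If $v\in\DE$, then $H_Bv$ is a quasi-continuous member of $\DE$ which agrees with $v$ on $B$, and $\E_\alpha(H_Bv,z)=0$ for all $z\in\DE$ which vanish q.e.\ on $B$ (Section~3.5 of \cite{Os}, with the transfer method of Chapter~VI; see also \cite{Fi}).

Consequently $R^B_\alpha f=G_\alpha f-H_BG_\alpha f$ and $\en{H_Bv}\le K_\alpha\en v$. In particular $\Cp(B)\le K_\alpha^2\en v^2$ if $v\ge1$ q.e.\ on $B$. If $U$ is quasi-open, then $R^{U^c}_\alpha f_0$ is positive q.e.\ on $U$ and zero q.e.\ on $U^c$. If $B\in\CC$ is quasi-closed, then $e_B=G_\alpha\gamma_B$ and $\hat e_B=\hat G_\alpha\hat\gamma_B$, where both measures are carried by $B$ and have mass $\E_\alpha(e_B,\hat e_B)=\Cp(B)$.
\end{description}

\end{document}
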